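\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\vab}[1]{\mathcal{F}_{#1}}
\newcommand{\gd}[2]{\mathrm{gd}_{#1}{#2}}
\newcommand{\cd}[2]{\mathrm{cd}_{#1}{#2}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cze}{\mathrm{CAT}(0)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathfrak{h}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Virtually abelian stabilisers and parabolic isometries]{The optimal Bredon dimension bound for virtually abelian stabilisers, and the role of parabolic isometries}
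\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\vab{r}$ be the family of finitely generated virtually abelian subgroups of rank at most $r$. We show that a group acting properly by semi-simple isometries on a complete separable $\cze$ space of dimension $n$ has Bredon cohomological dimension at most $n+r$ for this family. The bound is optimal for all $0\leqslant r\leqslant n$, and it remains true if parabolic isometries are allowed on a symmetric space factor. For arbitrary proper actions it fails by an unbounded amount: we construct finitely presented groups which act properly on proper $\cze$ spaces of dimension at most $2k+7$, and whose geometric dimension for $\vab{r}$, $r\geqslant 1$, is at least $3k+1-r$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a discrete group and let $\mc{F}$ be a family of subgroups. A model for the classifying space $E_{\mc{F}}G$ is a $G$--CW--complex in which the members of $\mc{F}$ have contractible fixed point sets and no other subgroup fixes a point. The least dimension of a model is the \emph{geometric dimension} $\gd{\mc{F}}{G}$. By \cite{LuMe}, it is almost determined by the \emph{Bredon cohomological dimension} $\cd{\mc{F}}{G}$:
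\begin{equation}\label{eq:EG}
\cd{\mc{F}}{G}\leqslant \gd{\mc{F}}{G}\leqslant \max\{3,\cd{\mc{F}}{G}\}.
\end{equation}
We study the family $\vab{r}$ of finitely generated virtually abelian subgroups of rank at most $r$, for groups acting properly on a $\cze$ space of topological dimension $n$.

For finite and for virtually cyclic subgroups, the work of L\"uck \cite{Lu} and Degrijse--Petrosyan \cite{DP15} gives $\cd{\vab{0}}{G}\leqslant n$ and, if the action is semi-simple, $\cd{\vab{1}}{G}\leqslant n+1$. For general $r$, Prytu{\l}a \cite{Pr} proved that $\cd{\vab{r}}{G}\leqslant n+r+1$ for semi-simple actions on proper spaces, assuming a condition (C) on commensurators. Huang and Prytu{\l}a \cite[Theorem~1.5]{HP} then obtained the same bound without condition (C). The smaller bound $n+r$ is known for virtually abelian groups \cite{CMNP,Pr} and for right-angled Artin groups \cite{Le}.

Our first result gives the optimal bound in general. It also admits non-proper spaces and a large class of parabolic isometries.

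\begin{theorem}\label{thm:intromain}
Let $M$ be a symmetric space of non-compact type or a point, and let $Y$ be a complete separable $\cze$ space. Suppose that $G$ acts on $M$ by arbitrary isometries and on $Y$ by semi-simple isometries, and that the diagonal action on $M\times Y$ is proper. If $M\times Y$ has topological dimension $n$, then for every $r\geqslant 0$ we have
\[\cd{\vab{r}}{G}\leqslant n+r.\]
For all $0\leqslant r\leqslant n$ the bound is attained, already with $M$ a point.
\end{theorem}

A finer bound is given in Theorem~\ref{thm:flows}. For sufficiently homogeneous spaces, no assumption on the isometries is needed.

\begin{corollary}\label{cor:introcor}
Let $X$ be a proper, geodesically complete $\cze$ space of topological dimension $n$, whose full isometry group acts cocompactly and without a fixed point at infinity. Then $\cd{\vab{r}}{G}\leqslant n+r$ for every $r\geqslant 0$ and every group $G$ acting properly by isometries on $X$.
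\end{corollary}

This suggests that semi-simplicity might be dispensable altogether. Our second result shows that it is not.

\begin{theorem}\label{thm:introcounter}
For every $k\geqslant 1$ there is a finitely presented group $G$ which acts properly by isometries on a complete proper $\cze$ space of topological dimension at most $2k+7$, and which satisfies
\[\gd{\vab{r}}{G}\geqslant 3k+1-r\quad\text{for all } r\geqslant 1.\]
\end{theorem}

In view of \eqref{eq:EG}, for each fixed $r\geqslant 1$ the difference $\cd{\vab{r}}{G}-n$ is therefore unbounded among proper actions. In particular, semi-simplicity cannot be removed from the theorems of \cite{Pr,HP}, nor from their predecessors for virtually cyclic subgroups.

To prove Theorem~\ref{thm:intromain} we replace the induction on $r$ by L\"uck--Weiermann pushouts \cite{LuWe} with a single resolution, indexed by chains of commensurability classes. Each term is estimated by dividing a convex set by a flow. For semi-simple actions this quotient is modelled on the core introduced in \cite[Section~3]{HP}. For symmetric spaces we use algebraic groups, as was done for $r=1$ in \cite{DKP}.

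Theorem~\ref{thm:introcounter} follows the scheme by which Degrijse and Petrosyan \cite{DP14} made the difference $\cd{\vab{1}}{G}-\cd{\vab{0}}{G}$ large. One takes the mapping torus of a product of automorphisms of distinct prime orders, where each corresponding finite extension raises the dimension. Such extensions of right-angled Coxeter groups appear in \cite{LP,DS}. To control the dimension of a $\cze$ space we need two further ingredients. In Section~\ref{sec:squares} we construct groups acting properly and cocompactly on $\cze$ \emph{square} complexes, with cyclic extensions $Q$ such that $\gd{\vab{0}}{Q}\geqslant 3$. In Section~\ref{sec:cusps} we turn a loop of cube complexes into a $\cze$ space for the mapping torus. Warped products have been applied to mapping tori before, under different hypotheses, in \cite{OO}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classifying spaces and Bredon cohomology}
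We refer to \cite[Section~3]{DP15} for Bredon modules, that is, modules over the orbit category. The cellular chains of the fixed point sets of $E_{\mc{F}}G$ form a projective resolution of the constant module $\underline{\Z}$, and $\cd{\mc{F}}{G}$ is the projective dimension of $\underline{\Z}$. We write $[H]$ for the commensurability class of a subgroup $H$, and $N_G[H]$ for its commensurator.

\begin{lemma}[{\cite[Proposition~5.1(i)]{LuWe}}]\label{lem:smaller}
If $\mc{F}\subset\mc{G}$ are families and $\gd{\mc{F}\cap H}{H}\leqslant d$ for all $H\in\mc{G}$, then $\gd{\mc{F}}{G}\leqslant\gd{\mc{G}}{G}+d$.
\end{lemma}

The next lemma is the domination argument of \cite{Lu,DP15}.

\begin{lemma}\label{lem:dominate}
Let $N$ act isometrically, with discrete orbits and with stabilisers in $\mc{F}$, on a separable metric space $Z$ of dimension $d$. If $Z^K$ is weakly contractible for all $K\in\mc{F}$, then $\cd{\mc{F}}{N}\leqslant d$.
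\end{lemma}

\begin{proof}
If $d=0$ then $Z$ is a point and $N\in\mc{F}$. Otherwise, by the nerve construction of \cite[Section~2]{DP15}, the space $Z$ maps equivariantly to an $N$--CW--complex $Z'$ of dimension at most $d$, whose stabilisers lie in those of $Z$. The assumption on fixed point sets gives an equivariant map $E_{\mc{F}}N\to Z$. The composite $E_{\mc{F}}N\to Z\to Z'\to E_{\mc{F}}N$ is equivariantly homotopic to the identity, so Bredon cohomology vanishes above degree $d$.
\end{proof}

\subsection{$\cze$ spaces}
Our reference is \cite{BH}, and proper actions are understood as in \cite[I.8.2]{BH}. We freely use the Cartan--Hadamard theorem, gluing along complete convex subsets, and the convexity of closed, connected, locally convex subsets \cite[II.4.1, II.11.1, II.4.14]{BH}. The image of a $1$--Lipschitz retraction of a $\cze$ space is convex. The warped product $B\times_fF$ has length element $g_B+f^2g_F$, the fibres over $f^{-1}(0)$ being collapsed to points.

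\begin{theorem}[{Alexander--Bishop \cite[Theorem~2.2]{AB}}]\label{thm:AB}
Let $B$ be a complete $\cze$ space, let $F$ be a complete geodesic space, and let $f\colon B\to[0,\infty)$ be convex and Lipschitz on bounded sets. Then $B\times_fF$ is a complete $\cze$ space in each of the following cases:
\begin{enumerate}
\item $f>0$ and $F$ is $\cze$;
\item $f^{-1}(0)\neq\emptyset$, the space $F$ is $\mathrm{CAT}(1)$, and $f$ has initial derivative at least $1$ along every unit speed shortest path from $f^{-1}(0)$ to a point outside it.
\end{enumerate}
\end{theorem}

\subsection{Cube complexes}
By a \emph{$\Gamma$--complex} we mean a locally finite, finite-dimensional $\cze$ cube complex with a proper cubical action of $\Gamma$. Given an invariant set of hyperplanes, one can crush the carrier $\hyp\times[0,1]$ of each of them to $\hyp$. The result is a $\cze$ cube complex of no larger dimension (a restriction quotient in \cite{CS}). Its $1$--skeleton is obtained by contracting the dual edges and identifying multiple edges. We call the quotient map a \emph{collapse}. It is \emph{sparse} if the closed carriers being crushed are pairwise disjoint.

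\begin{lemma}\label{lem:colour}
Let $Y\to Y'$ be a collapse of a $\Gamma$--complex such that preimages of vertices are finite. Suppose that the collapsed hyperplanes are invariantly coloured with finitely many colours, and that no two hyperplanes of one colour cross the preimage of the same vertex. Then $Y\to Y'$ is a composite of sparse collapses of $\Gamma$--complexes.
\end{lemma}

\begin{proof}
Collapse one colour at a time. Finiteness of the preimages preserves local finiteness and properness. Suppose that two hyperplanes of the current colour are dual to edges with a common vertex. These edges lift to edges of $Y$ lying over a single vertex of $Y'$, so the hyperplanes coincide.
\end{proof}

\begin{definition}
Let $\phi\in\mathrm{Aut}(\Gamma)$. A \emph{$\phi$--path} is a sequence of $\Gamma$--complexes $Y_0,\dots,Y_m$, $m\geqslant 1$, in which consecutive terms are related by a sparse collapse in one direction or the other, together with a cubical isomorphism $\Phi\colon Y_m\to Y_0$ such that $\Phi(\gamma y)=\phi(\gamma)\Phi(y)$. Its \emph{dimension} is $\max_i\dim Y_i$.
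\end{definition}

\section{Bredon cohomological dimension for actions on $\cze$ spaces}\label{sec:upper}

Fix $r$, and let $\mc{P}$ be the set of commensurability classes of members of $\vab{r}$, ordered by virtual inclusion. The group $G$ acts on $\mc{P}$ by conjugation. We always choose free abelian representatives. For a chain $c=([H_0]<\dots<[H_j])$ put
\[|c|=j,\qquad N_c=N_G[H_0]\cap\dots\cap N_G[H_j],\]
and let $\mc{F}_c$ be the family of subgroups of $N_c$ that are virtually contained in $H_0$. The rank increases strictly along a chain, so $|c|\leqslant\rk H_j$.

\begin{proposition}\label{prop:chains}
For any group $G$ we have $\cd{\vab{r}}{G}\leqslant\sup_c\{|c|+\cd{\mc{F}_c}{N_c}\}$.
\end{proposition}

\begin{proof}
For $K\in\vab{r}$ let $C_j(G/K)$ be the free abelian group on the chains $c$ with $|c|=j$ and $K\in\mc{F}_c$. These are the chains in the poset of $K$--fixed classes $\geqslant[K]$. This poset has the least element $[K]$, so it is contractible. Hence the simplicial boundary maps give an exact sequence of Bredon modules
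\[0\to C_r\to\dots\to C_0\to\underline{\Z}\to 0.\]
The module $C_j$ is a direct sum indexed by the $G$--orbits of chains. The summand belonging to $c$ is resolved by the Bredon chain complex of $G\times_{N_c}E_{\mc{F}_c}N_c$, whose cohomology with any coefficients vanishes above degree $\cd{\mc{F}_c}{N_c}$. So this summand has projective dimension at most $\cd{\mc{F}_c}{N_c}$, and the claim follows by dimension shifting.
\end{proof}

For a free abelian subgroup $H$ of finite rank, the vector space $H_\R=H\otimes\R$ depends only on $[H]$, and conjugation gives a linear action of $N_G[H]$ on it.

\begin{definition}\label{def:flow}
Let $G$ act by isometries on a complete $\cze$ space $X$. A \emph{flow} for $[H]$ is a closed convex $N_G[H]$--invariant subset $Z\subset X$ with a continuous isometric action $(z,v)\mapsto z+v$ of $H_\R$, such that
\begin{enumerate}
\item $g(z+v)=gz+gv$ for all $g\in N_G[H]$;
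\item some $z\in Z$ is \emph{periodic}, meaning that $hz=z+h$ for all $h$ in a finite-index subgroup of $H$.
\end{enumerate}
We denote the set of periodic points by $Z_H$.
\end{definition}

The set $Z_H$ is invariant under $N_G[H]$ and under $H_\R$. It contains the closed convex hull of each of its finite subsets, since the set on which two isometries agree is closed and convex.

\begin{lemma}\label{lem:flowsexist}
Every class $[H]$ has a flow in each of the following cases:
\begin{enumerate}
\item $G$ acts by semi-simple isometries;
\item $X$ is a symmetric space of non-compact type;
\item $G$ acts diagonally on a product of two spaces, in each of which $[H]$ has a flow.
\end{enumerate}
The actions are not assumed to be proper.
\end{lemma}

\begin{proof}
(1) The minimal sets of the elements of a basis of $H$ have a non-empty, closed, convex, $H$--invariant intersection \cite[II.6.2]{BH}. On it the basis elements are Clifford translations, so $H$ acts by translations of a Hilbert space factor \cite[II.6.15]{BH}. Thus this intersection is $\Min(H)=\bigcap_{h\in H}\Min(h)$, and the action on it extends linearly to $H_\R$. For $h\in H$ and $0\leqslant a\leqslant 1$, the point $z+ah$ is the point with parameter $a$ on the segment $[z,hz]$. This description shows that the extension is compatible with conjugation and with passing to finite-index subgroups. Let $Z$ be the closure of the directed union of the sets $\Min(H')$, over all free abelian $H'\in[H]$.

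(2) The group $\mathrm{Isom}(X)$ is an open subgroup of the real algebraic group of automorphisms of its Lie algebra. Let $A$ be the identity component, in the Lie topology, of the Zariski closure of the image of $H$. It is a connected abelian Lie group, and it contains the image of a finite-index subgroup $H'\leqslant H$. It depends only on $[H]$, so it is normalised by $N_G[H]$, as is its maximal compact subgroup $A_c$. The vector group $A/A_c$ acts on the non-empty closed convex set $Z=X^{A_c}$. The homomorphism $H'\to A/A_c$ extends uniquely to a linear map $H_\R\to A/A_c$. This map is $N_G[H]$--equivariant and defines the flow.

(3) Take the product of the two flows.
\end{proof}

\begin{theorem}\label{thm:flows}
Let $G$ act properly by isometries on a complete separable $\cze$ space $X$, and suppose that every class of rank at most $r$ has a flow. Then
\[\cd{\vab{r}}{G}\leqslant\sup\{\dim Z_H+\rk H \mid \rk H\leqslant r\}.\]
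\end{theorem}

\begin{proof}
Let $c$ be a chain with least term $[H_0]$ and greatest term $[H]$. By Proposition~\ref{prop:chains} it suffices to show that $\cd{\mc{F}_c}{N_c}\leqslant\dim Z_H$. Put $V=(H_0)_\R\subset H_\R$. We will apply Lemma~\ref{lem:dominate} to the action of $N_c$ on $\bar Z=Z_H/V$.

\smallskip
\emph{The quotient.} Let $z\in Z_H$. Some finite-index subgroup $H'\leqslant H_0\cap H$ acts on $z+V$ as a lattice of translations, so $z+V=H'D$ with $D$ compact. By properness there is $\varepsilon>0$ such that
\begin{equation}\label{eq:finite}
\{g\in G\mid d(gz,D)<\varepsilon\}\quad\text{is finite.}
\end{equation}
Consequently the set $\{v\in V\mid d(z+v,z)<\varepsilon\}$ is bounded. It follows that $V$ acts freely with closed orbits, and that the distance between orbits is a metric on $\bar Z$. By the slice theorem \cite{Pa} it also follows that $Z_H\to\bar Z$ is a principal $V$--bundle. The separable metric space $\bar Z$ thus embeds locally in $Z_H$, and $\dim\bar Z\leqslant\dim Z_H$.

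By \eqref{eq:finite}, the elements of $N_c$ that move the image $\bar z$ of $z$ by less than $\varepsilon$ lie in finitely many cosets $H'g$. As $H'$ fixes $\bar z$, the orbit of $\bar z$ is discrete and its stabiliser contains $H'$ with finite index. So the stabiliser belongs to $\mc{F}_c$.

\smallskip
\emph{Fixed point sets.} Let $K\in\mc{F}_c$, and let $K_0\leqslant K\cap H_0$ be normal of finite index in $K$. Since $H^i(K/K_0;V)=0$ for $i>0$, the inclusion $K_0\to V$ extends to a cocycle $b\colon K\to V$. The formula $k*z=kz-b(k)$ defines an isometric action of $K$ on $Z_H$ with finite orbits. Its fixed point set $C$ is convex. It is non-empty, since it contains the circumcentre of any orbit.

If $K$ fixes $\bar z$, then $kz=z+b_z(k)$ for a cocycle $b_z$ that depends continuously on $z$. This cocycle agrees with $b$ on a finite-index subgroup, so the two are cohomologous. Fix a linear complement $V'$ of $V^K$ in $V$. Then $b_z(k)-b(k)=v-kv$ for a unique $v\in V'$, again continuous in $z$, and this equation says exactly that $z+v\in C$. Hence the preimage of $\bar Z^K$ in $Z_H$ is homeomorphic to $C\times V'$. It is a contractible $V$--bundle over $\bar Z^K$, so $\bar Z^K$ is weakly contractible.
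\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intromain}]
The bound follows from Lemma~\ref{lem:flowsexist} and Theorem~\ref{thm:flows}. For $r<n$ it is attained because $\cd{\vab{r}}{\Z^n}=n+r$, by a theorem of Le\'on \'Alvarez \cite{Le}.

For $r=n$ let $G=(F_2)^n$, where $F_2$ is free of rank two, act on a product of $n$ trees. Coning off the axes of the maximal cyclic subgroups in the Cayley tree gives a model $E$ for $E_{\vab{1}}F_2$ (see \cite{JL}). The quotient $E/F_2$ is a rose with two petals and infinitely many discs attached, so $H_2(E/F_2;\mathbb{Q})\neq0$. A subgroup of $G$ lies in $\vab{n}$ if and only if all its projections are cyclic. Therefore $E^n$ is a model for $E_{\vab{n}}G$. Since $H^{2n}(E^n/G;\mathbb{Q})\neq0$, we get $\cd{\vab{n}}{G}=2n$.
\end{proof}

\section{Automorphisms of groups acting on square complexes}\label{sec:squares}

Throughout this section $p$ is an odd prime and $C_p=\langle\phi\rangle$ is cyclic of order $p$. For a group $Q$, let $E$ be a model for $E_{\vab{0}}Q$ and let $E^{\mathrm{s}}$ be the set of points with non-trivial stabiliser. Put
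\[\mc{H}_*(Q)=H_*(E/Q,E^{\mathrm{s}}/Q;\mathbb{F}_2).\]
This does not depend on the model, so it vanishes above degree $\gd{\vab{0}}{Q}$. By the K\"unneth formula, $\mc{H}_*(Q\times Q')=\mc{H}_*(Q)\otimes\mc{H}_*(Q')$. The aim of this section is the following.

\begin{proposition}\label{prop:squares}
There is a group $\Gamma$ with an action of $C_p$ such that
\begin{enumerate}
\item $\mc{H}_3(\Gamma\rtimes C_p)\neq 0$;
\item there is a $\phi$--path of dimension at most $7$ whose first term is cocompact and has dimension at most $2$.
\end{enumerate}
\end{proposition}

\subsection{A surface in a square complex}
Let $F_0$ be a compact orientable surface of genus $g\geqslant 1$ with one boundary circle, and let $F=F_0/\partial F_0$. By a \emph{pinch} we mean a map $\Sigma=F_0\cup_\partial S\to F$ that collapses $S$, where $S$ is a compact connected \emph{non-orientable} surface with one boundary circle. Up to homeomorphism of $\Sigma$, a pinch onto $F$ is determined by $\chi(\Sigma)$.

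\begin{lemma}\label{lem:pinch}
If $\chi(\Sigma)=-pe$ for an integer $e\geqslant 2g$, then there is a free action of $C_p$ on $\Sigma$ for which the pinch is homotopic to a $C_p$--invariant map.
\end{lemma}

\begin{proof}
Let $\bar S$ be the closed non-orientable surface with $\chi(\bar S)=2g-e\leqslant 0$. It has a connected $p$--fold cyclic cover $S'$, which is non-orientable because $p$ is odd. The induced cover $\Sigma'$ of $\bar S\# F$ is obtained from $S'$ by replacing $p$ discs with copies of $F_0$, and $\chi(\Sigma')=-pe$. Let $\psi\colon\Sigma'\to F$ be the quotient map on each copy of $F_0$ and constant elsewhere. This map is invariant, so it suffices to show that it is homotopic to a pinch.

Sliding one of the discs around a one-sided curve of $S'$ reverses its orientation. Hence all copies of $F_0$ but the first can be grouped into pairs, such that each pair forms a connected summand of $\Sigma'$ which is the double of $F_0$, and on which $\psi$ folds the two halves together. In each double, take the doubles of $2g$ disjoint arcs cutting $F_0$ into a disc. Take also the cores of the cross-caps of $S'$. These disjoint curves have null-homotopic images in $F$. Surgery along all of them leaves the first copy of $F_0$, capped by a disc.

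Thus $\Sigma'$ is obtained from $F$ by inserting tubes and cross-caps. Up to homotopy, $\psi$ is the identity on $F$, is constant on each cross-cap, and sends each tube to a path between its feet. Drag one foot of each tube along its path, by an isotopy of $F$ fixing the other feet and the cross-caps. Afterwards all paths are homotopic to short ones, and one disc of $F$ contains these paths and all cross-caps. So $\psi$ is homotopic to a pinch.
\end{proof}

\begin{lemma}\label{lem:surface}
There is a compact non-positively curved square complex $\bar U$, homotopy equivalent to a closed orientable surface, with a subcomplex $\Sigma$ which is a closed surface, and a free action of $C_p$ on $\Sigma$ for which the inclusion $\Sigma\to\bar U$ is homotopic to a $C_p$--invariant map.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed edge path in the interior of a large square $D$ of the planar square grid, whose only multiple points are transverse crossings. Colour the complementary regions like a chessboard, the outer one white. Let $a$ be the number of corners of $\gamma$, and let $w$ be the number of white regions. A curve that runs $m$ times back and forth horizontally, and then $m$ times vertically across the same area, has $a=O(m)$, while $w$ grows quadratically in $m$. We may therefore assume that
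\[w\geqslant 2p(a+p).\]
By including a small curl, we may also assume that some white region is a monogon. Choose $g$ with $a+1\leqslant g\leqslant a+p$ such that $p$ divides $w+2g-3$.

We tile $F_0$ by squares as follows, refining the grid if necessary. Start with a flat cylinder whose two boundary circles have the length of $\gamma$, and parametrise the first circle by $\gamma$. Close up the second circle by the commutator pattern. This creates genus one and a vertex of angle $4\pi$. Choose $g-1$ vertices on the first circle, including all corners of $\gamma$. From each of them make a short slit perpendicular to the boundary, and glue it crosswise to an equal slit in a square-tiled flat torus. Each such step adds one to the genus, makes the boundary angle at the chosen vertex $3\pi$, and creates an interior vertex of angle $4\pi$.

Let $\bar U=D\cup_\gamma F_0$. The link of a vertex of $\gamma$ is a circle of length $2\pi$ with one or two arcs attached. Each arc either has length $3\pi$, or has length $\pi$ and joins antipodal points. Hence $\bar U$ is non-positively curved. Collapsing $D$ is a homotopy equivalence $\bar U\to F$.

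Let $\Sigma$ be the union of $F_0$ and the black regions. This is a closed surface: at a crossing, its link consists of the two black quadrants and the two attached arcs, and these form one circle. Let $S$ be the union of the black regions and a collar of $\partial F_0$. It is the chessboard surface of $\gamma$, in which the black regions are joined by half-twisted bands at the crossings. It is connected and has one boundary circle, and the curl makes it non-orientable. It deformation retracts to a sphere with $w$ open discs removed, so $\chi(S)=2-w$.

The composite $\Sigma\to\bar U\to F$ is therefore homotopic to a pinch. Moreover $-\chi(\Sigma)=w+2g-3$ is divisible by $p$ and is at least $2gp$. Now apply Lemma~\ref{lem:pinch}.
\end{proof}

\subsection{An invariant tiling}
The action just constructed need not preserve the squares of $\Sigma$. We show that it does preserve a decomposition into locally convex pieces.

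For a vertex $x$ of $\Sigma$, let $N(x)\subset\bar U$ be the union of the corner squares of side $1/4$ at $x$. We call $N(x)\cap\Sigma$ a \emph{vertex tile}. A \emph{brick} is a Euclidean rectangle in $\Sigma$, with sides parallel to the edges, which contains no vertex. A \emph{tile} is a vertex tile or a brick. All coordinates below are chosen rational.

\begin{lemma}\label{lem:tiling}
After conjugating the action by a homeomorphism isotopic to the identity, $\Sigma$ has a $C_p$--invariant decomposition into finitely many tiles, with no point in more than three tiles.
\end{lemma}

\begin{proof}
A \emph{partial tiling} is a finite set of tiles with disjoint interiors, including all vertex tiles, such that the closures of the complementary components (the \emph{holes}) are disjoint discs, and no point lies in more than three tiles and holes in total. Call it \emph{symmetric} if it is invariant under a conjugate of the action as in the statement.

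To obtain one, take an invariant triangulation whose vertices include those of $\Sigma$. Thicken its vertices to discs and its edges to bands. By an isotopy, make the discs vertex tiles or small square bricks, and make the bands thin rectilinear corridors ending in the interiors of sides. Then cut all corridors into the same number of consecutive bricks.

A hole is a flat disc whose corners have angle $\pi/2$ (\emph{convex}) or $3\pi/2$ (\emph{reflex}). The points of its boundary lying in two tiles are its \emph{marks}, and they cut the boundary into \emph{arcs}. Every convex corner is a mark, and no reflex corner is. The holes fall into orbits of size $p$, and the action matches their arcs. If we add tiles to the holes of an orbit in the same combinatorial pattern, the result is again symmetric, by the Alexander trick. If no hole of an orbit has a reflex corner, then these holes are rectangles and we declare them bricks. It thus suffices to subdivide the holes of any other orbit so that the total number of reflex corners decreases. We use two operations.

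\smallskip
\emph{Rows.} A row is a thin collar inside the boundary of a hole, of constant width along each side, which is cut across into bricks. No cut may end at a mark. At each corner the collar has one reflex angle, and one of the cuts prolongs one of the two sides of this angle. A row leaves a slightly smaller hole with the same corners, whose marks are the inner ends of the cuts. Its pattern depends only on the number of cuts ending in each arc.

\smallskip
\emph{Chords.} A chord of a hole is a segment parallel to the edges which meets the boundary exactly in its ends, such that neither end is a mark and at most one end is a corner. A thin brick laid along a chord splits the hole in two. It creates no reflex corner, and if the chord prolongs a side at a reflex corner, it removes that corner. Its pattern depends only on the two arcs containing the ends of the chord.

\smallskip
After adding a row in general position to each of the $p$ holes, we can choose a chord in each, with at least one of the chords prolonging a side at a reflex corner. The chords persist, slightly displaced, when further thin rows are added. It remains to arrange that they end in matching arcs.

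Call the corners and the ends of the chords \emph{special}. Label the $m$ marks of each hole consecutively by $\Z/m$, and the arcs by the intermediate half-integers, compatibly with the action. A special point inherits the label of its mark or arc. After adding a row with many cuts, we may assume that in each hole the labels of the special points are at least $3$ apart, and that $m$ is at least ten times their number.

Now consider a row with exactly one cut ending in each arc, and give each new mark the label of the corresponding old arc. This changes the label of each special point by $\pm\frac12$, and the signs can be prescribed independently. For a corner the sign is decided by which side is prolonged. For any other special point it is decided by placing the cut before or after that point. Two such rows can therefore keep all labels fixed, or move any one of them by $1$, as long as the labels stay at least $3$ apart. Since $m$ is large, a sequence of these moves brings the ends of the chord to the labels $\frac12$ and $\lfloor m/2\rfloor+\frac12$. By padding with pairs of rows that move nothing, we use the same number of rows in all $p$ holes. We can now lay bricks along the chords.
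\end{proof}

Let $U$ be the universal cover of $\bar U$, let $\pi=\pi_1\bar U$, and let $\tilde\Sigma\subset U$ be the preimage of $\Sigma$. By Lemma~\ref{lem:surface}, the cover $\tilde\Sigma\to\Sigma$ is pulled back from $\Sigma/C_p$. So the action of $\pi$ extends to a free action of $\pi\times C_p$ on $\tilde\Sigma$, which preserves the lifted tiling.

For a tile $v$ of $\tilde\Sigma$, let $U_v=v$ if $v$ is a brick, and let $U_v$ be the corresponding lift of $N(x)$ if $v$ is a vertex tile. These sets are locally convex, hence convex. For bricks this holds because, away from its vertices, $U$ is locally the product of an interval and a tree. Subdivide $U$ so that all $U_v$ are subcomplexes.

An intersection of two or more tiles equals the intersection of the corresponding sets $U_v$, so it is empty or connected. The decomposition dual to the tiling is therefore a simplicial triangulation $L$ of $\tilde\Sigma$, and $L$ is the nerve of the family $\{U_v\}$. It is a flag complex, by the Helly property for convex subcomplexes.

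\subsection{The group and the path}

\begin{proof}[Proof of Proposition~\ref{prop:squares}]
For vertices $x,y$ of $U$, let $d_\infty(x,y)$ be the largest number of pairwise disjoint hyperplanes separating them. Balls for $d_\infty$ are finite. Since $\phi$ commutes with $\pi$ and there are finitely many orbits of tiles, there is an integer $R\geqslant 1$ such that $d_\infty(x,y)\leqslant R$ whenever $x\in U_v$ and $y\in U_{\phi v}$.

Finitely generated subgroups of the surface group $\pi$ are separable \cite{Sc}. We apply this to the hyperplane stabilisers and to the trivial subgroup. After replacing $\pi$ by a subgroup of finite index, we may assume that
\begin{itemize}
\item[(a)] distinct hyperplanes crossing a common $d_\infty$--ball of radius $R$ lie in distinct $\pi$--orbits;
\item[(b)] adjacent vertices of $L$ lie in distinct $\pi$--orbits.
\end{itemize}
Indeed, for each of the finitely many orbits of hyperplanes or vertices, only finitely many non-trivial double cosets of the stabiliser have to be avoided.

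Let $W$ be the right-angled Coxeter group with nerve $L$, and put
\[\Gamma=W\rtimes\pi,\qquad Q=\Gamma\rtimes C_p=W\rtimes(\pi\times C_p).\]
The group $Q$ acts on the Davis complex $\mc{D}$ of $W$, which is the $\cze$ cube complex whose $1$--skeleton is the Cayley graph \cite{Da}. It also acts on $U$, through the projection $Q\to\pi$.

\smallskip
(1) The stabilisers in $\mc{D}\times U$ are finite. Every finite subgroup acts trivially on $U$ and has a non-empty convex fixed point set in $\mc{D}$. So after subdivision $E=\mc{D}\times U$ is a model for $E_{\vab{0}}Q$. The quotient $\mc{D}/W$ is the cone on $L$, and the points with non-trivial $W$--stabiliser map to its base. The group $\pi\times C_p$ acts freely on this cone away from the apex. Hence $E^{\mathrm{s}}$ is the preimage of the base and the apex, and
\[\mc{H}_3(Q)\cong H_2\big((L\times U)/(\pi\times C_p);\mathbb{F}_2\big)\cong H_2\big(L/(\pi\times C_p);\mathbb{F}_2\big).\]
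This is non-zero because $L/(\pi\times C_p)$ is a closed surface.

\smallskip
(2) Let $V$ be a cocompact $\pi$--complex with an equivariant family of convex subcomplexes $V_v$ whose nerve is $L$. For a cube $c$ of $\mc{D}$, let $V_c$ be the intersection of the sets $V_v$ over the labels $v$ of the edges of $c$, with $V_c=V$ if $c$ is a vertex. Define
\[\mc{D}(V,V_v)=\bigcup_c c\times V_c\subset\mc{D}\times V.\]
All $V_c$ are contractible, so the projection of this complex to $\mc{D}$ is a homotopy equivalence. Its links are flag. To see this, take a set of edges at a vertex which pairwise span squares. They span a cube $c\times q$ of $\mc{D}\times V$. The edges of $q$ at that vertex lie in $V_c$, so $q\subset V_c$ by convexity. Thus $\mc{D}(V,V_v)$ is a cocompact $\Gamma$--complex of dimension at most $\dim V+3$.

Next let $\hat U\subset U\times U$ be the subcomplex spanned by the vertices $(x,y)$ with $d_\infty(x,y)\leqslant R$. It is connected, since $y$ can be moved towards $x$ and $R\geqslant1$. Its vertex set is closed under medians. Indeed, suppose that $R+1$ nested half-spaces contain the median of $x_1,x_2,x_3$ but not that of $y_1,y_2,y_3$. Then two of the $x_i$ lie in the smallest of them, and two of the $y_i$ lie outside the largest. So $d_\infty(x_i,y_i)>R$ for some $i$.

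A connected median subalgebra of a median graph is an isometrically embedded median graph, and median graphs are the $1$--skeleta of $\cze$ cube complexes \cite{Ch}. Hence $\hat U$ is a cocompact $\pi$--complex, and each hyperplane of $U\times U$ meets it in a single hyperplane. It contains the convex sets $U_v\times U_{\phi v}$, whose nerve is $L$. Put
\[\mc{D}_0=\mc{D}(U,U_v),\qquad \hat{\mc{D}}=\mc{D}(\hat U,U_v\times U_{\phi v}),\qquad \mc{D}_1=\mc{D}(U,U_{\phi v}).\]
Let $Y$ and $Y'$ be obtained from $\mc{D}_0$ and $\mc{D}_1$ by collapsing all hyperplanes dual to edges in the $\mc{D}$--direction. Both have dimension at most $2$. We have maps
\begin{equation}\label{eq:zigzag}
Y\longleftarrow\mc{D}_0\longleftarrow\hat{\mc{D}}\longrightarrow\mc{D}_1\longrightarrow Y',
\end{equation}
and $\phi\times\mathrm{id}\colon\mc{D}_1\to\mc{D}_0$ induces an isomorphism $\Phi\colon Y'\to Y$ with $\Phi(\gamma y)=\phi(\gamma)\Phi(y)$.

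The projection $\hat{\mc{D}}\to\mc{D}_0$ is onto, and the preimage of a vertex is a $d_\infty$--ball of radius $R$, which is finite and connected. So this projection is the collapse of all hyperplanes dual to edges in the second factor $U$. Colour each of them by the $\pi$--orbit of the corresponding hyperplane of $U$. By (a), Lemma~\ref{lem:colour} applies.

The preimage of a vertex under $\mc{D}_0\to Y$ is a single cube $c\times\{x\}$, whose labels are the vertices $v$ with $x\in U_v$. Colour each collapsed hyperplane by the $\pi$--orbit of its label. By (b), Lemma~\ref{lem:colour} applies again. The two remaining maps are treated in the same way. So \eqref{eq:zigzag} refines to a $\phi$--path, of dimension $\dim\hat{\mc{D}}\leqslant7$.
\end{proof}

\section{Actions with parabolic isometries}\label{sec:cusps}

\begin{theorem}\label{thm:cusp}
If $\phi\in\mathrm{Aut}(\Gamma)$ admits a $\phi$--path of dimension $d$, then $\Gamma\rtimes_\phi\Z$ acts properly by isometries on a complete proper $\cze$ space of dimension at most $d+2$.
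\end{theorem}

The space will lie over a horoball in the hyperbolic plane. Along a horocycle its fibre runs through the $\phi$--path, and towards the centre of the horoball the fibre shrinks very rapidly. We begin with a three-dimensional model for a single collapse.

\subsection{A Riemannian model}
Fix smooth functions $\sigma,\rho,\eta$ on $\R$ as follows.
\begin{itemize}
\item $\sigma\geqslant0$ has compact support in $(0,1)$, and $\sigma=1$ on $[\frac14,\frac34]$.
\item $\rho$ is non-decreasing, $\rho=0$ on $(-\infty,\frac13]$, and $\rho=\frac12$ on $[\frac23,\infty)$.
\item $\eta$ is non-decreasing, constant on $(-\infty,-\frac34]$ and zero on $[\frac14,\infty)$, and $\eta'=1$ on $[-\frac12,0]$.
\end{itemize}
In coordinates $(t,s,u)$ put
\[f=\exp(-e^{5t}/5),\qquad \alpha=\sigma(s)\eta(u)f^2e^{9t},\qquad \beta=\sigma(s)\eta(u)f^2e^{4t}.\]
On the strip $B=\{t\geqslant t_0,\ 0\leqslant s\leqslant1\}$ consider the metrics
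\[g_u=e^{2\alpha}dt^2+e^{2\beta-2t}ds^2.\]
They are non-decreasing in $u$. They agree with the hyperbolic metric $dt^2+e^{-2t}ds^2$ if $u\geqslant\frac14$, or if $s$ is near $0$ or $1$. Give $\Omega=B\times[-1,\infty)$ the metric $g_u+f^2du^2$, and let $\Omega_\rho=\{u\leqslant-\rho(s)\}\subset\Omega$. We write $u^+=\max\{u,0\}$.

\begin{lemma}\label{lem:model}
If $t_0$ is large enough, then:
\begin{enumerate}
\item $\Omega$ is a complete $\cze$ space, on which $f$ and $fu^+$ are convex;
\item $\Omega_\rho$ is convex, and the nearest point projection to $\Omega_\rho$ does not increase $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the metric as $h_1^2dt^2+h_2^2ds^2+h_3^2du^2$, with orthonormal frame $e_1,e_2,e_3$, and put $k_{ij}=e_j(\log h_i)$ for $i\neq j$. We write $\approx$ for equality up to an error $O(fe^{Ct})$ for some constant $C$, uniformly in $s$ and $u$. Such errors tend to zero faster than any exponential in $t$. All coordinate derivatives of $\alpha$ and $\beta$ are $O(f^2e^{Ct})$, and
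\begin{gather*}
k_{13}=\sigma\eta'fe^{9t},\qquad k_{23}=\sigma\eta'fe^{4t},\qquad k_{32}=0,\\
k_{12}=e_2\alpha\approx0,\qquad k_{21}=e_1(\beta-t)\approx-1,\qquad k_{31}=-e^{5t-\alpha}\approx-e^{5t}.
\end{gather*}

Let $\{i,j,l\}=\{1,2,3\}$. The diagonal entries of the curvature operator are the sectional curvatures
\[K_{ij}=-e_jk_{ij}-e_ik_{ji}-k_{ij}^2-k_{ji}^2-k_{il}k_{jl},\]
and its other entries are $\pm\big(e_lk_{ij}+(k_{ij}-k_{lj})k_{il}\big)$. Taking $(i,j,l)=(1,2,3)$, $(2,1,3)$ and $(3,1,2)$, we see that all the latter are $\approx0$. On the diagonal we find
\[K_{12}\approx-1,\qquad K_{13}\approx-e^{10t}-\sigma\eta''e^{9t}+5e^{5t},\qquad K_{23}\approx-e^{5t}-\sigma\eta''e^{4t}.\]
So the curvature is negative for large $t$.

The Hessian of a function $h$ is given, for $i\neq j$, by
\[\nabla^2h(e_i,e_i)=e_ie_ih+\sum_{l\neq i}k_{il}\,e_lh,\qquad \nabla^2h(e_i,e_j)=e_ie_jh-k_{ij}\,e_ih.\]
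This yields
\begin{gather}
f^{-1}\nabla^2f\approx\diag(e^{10t}-5e^{5t},\,e^{5t},\,e^{10t}),\notag\\
\nabla^2(fu)=u\nabla^2f+\diag(k_{13},k_{23},0).\label{eq:hess}
\end{gather}
Hence $f$ is convex for large $t$. As $k_{13},k_{23}\geqslant0$, the function $fu$ is convex where it is positive, so $fu^+$ is convex. The set $\{t\geqslant t_0\}$ is a sublevel set of $f$. The hypersurfaces $s=0$, $s=1$ and $u=-1$ are totally geodesic, being fixed by local isometric reflections. Thus $\Omega$ is a complete, contractible, locally convex subset of a negatively curved manifold. This proves (1).

For (2) put $h=f\cdot(u+\rho(s))$, so that $\Omega_\rho=\{h\leqslant0\}$. Where $\rho$ is locally constant, $\max\{h,0\}$ is locally convex by \eqref{eq:hess}. At the remaining points of $\{h=0\}$ we have $\sigma\eta'=1$ and
\[\nabla^2h=\diag(k_{13},k_{23},0)+df\otimes d\rho+d\rho\otimes df+f\nabla^2\rho.\]
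Here $|d\rho|=O(e^t)$ and $|\nabla^2\rho|=O(e^{2t})$. The tangent plane of $\{h=0\}$ has the basis $e_1$, $e_2-f(e_2\rho)e_3$, in which $f^{-1}\nabla^2h$ has the matrix
\[\begin{pmatrix}e^{9t}+O(e^{2t})&O(e^{6t})\\ O(e^{6t})&e^{4t}+O(e^{2t})\end{pmatrix}.\]
This is positive definite for large $t$, since $9+4>2\cdot6$. So $\Omega_\rho$ is locally convex, and hence convex.

Finally, the hypersurface $\{h=0\}$ is tangent to $e_1$ and meets $\partial\Omega$ orthogonally. A shortest path from $\Omega_\rho$ to a point of $\Omega$ therefore starts in a direction orthogonal to $e_1$. Along it the convex function $f$ has initial derivative zero, so it does not decrease.
\end{proof}

We fix such a $t_0$ from now on.

\subsection{From cube complexes to $\cze$ spaces}
Let $E$ be a locally finite, finite-dimensional $\cze$ cube complex, with a family of pairwise disjoint convex subcomplexes $T$. Form $E^+$ by attaching a \emph{flap} $T\times[-1,0]$ along $T\times\{0\}$ to each of them. Define $u\colon E^+\to[-1,\infty)$ to be the last coordinate on the flaps, and the distance to $\bigcup T$ on $E$. Let $X(E)$ be $B\times E^+$ with the length element
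\begin{equation}\label{eq:length}
g_u+f^2g_{E^+}.
\end{equation}
For each $T$, the part of $X(E)$ over the flap contains a copy of $\Omega_\rho\times_fT$.

\begin{lemma}\label{lem:piece}
The space $X(E)$ is proper and $\cze$, and each $\Omega_\rho\times_fT$ is a closed convex subset of it.
\end{lemma}

\begin{proof}
The function $t$ is Lipschitz, and on each set $\{t\leqslant t_1\}$ the length element is comparable to that of the product metric. So $X(E)$ is proper. It is contractible, so both remaining assertions are local. Where $u>\frac14$, the space is locally the warped product $B\times_fE$ over the hyperbolic strip, and Theorem~\ref{thm:AB}(1) applies.

Disjoint convex subcomplexes of $E$ are at distance at least $1$. So a point with $u<\frac12$ lies over the open star of a vertex of a unique $T$, or over the adjoining part of the flap. Let $\Lambda$ be the link of this vertex in $E$. Write its vertex set as $J_0\sqcup J_1$, where $J_0$ corresponds to the edges of $T$, and let $\Lambda_0$ be the full subcomplex on $J_0$. Let $O(\Lambda)\subset[0,\infty)^{J_0\sqcup J_1}$ consist of the vectors whose support is empty or a simplex of $\Lambda$. Near our point, $X(E)$ is isometric to
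\[X_\Lambda=B\times\big(O(\Lambda)\cup (O(\Lambda_0)\times[-1,0])\big)\]
with the length element \eqref{eq:length}, where on $O(\Lambda)$ the function $u$ is the Euclidean norm of the $J_1$--coordinates. We show that $X_\Lambda$ is $\cze$ for every finite flag complex $\Lambda$ with partitioned vertex set, by induction on the number of vertices.

Suppose that $\Lambda$ is a simplex or is empty. The space $\Omega'=\Omega\times_f[0,\infty)^{J_0}$ is $\cze$ by Theorem~\ref{thm:AB}(1). The functions $f$ and $fu^+$ remain convex on it. Indeed, the Hessians of $f$ and $fu$ acquire no mixed terms, and in the new directions they equal $|\nabla f|^2/f$ and $u|\nabla f|^2/f$. If $J_1=\emptyset$, then $X_\Lambda$ is the convex subset $\{u\leqslant0\}$ of $\Omega'$. Otherwise polar coordinates give
\[X_\Lambda=\Omega'\times_{fu^+}\Delta,\]
where $\Delta$ is the set of unit vectors in $[0,\infty)^{J_1}$, which is $\mathrm{CAT}(1)$. Shortest paths leave $\{u\leqslant0\}$ in the direction $e_3$, and $e_3(fu)=1$. So Theorem~\ref{thm:AB}(2) applies.

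In general, setting some of the coordinates to zero does not increase lengths, because $g_u$ is non-decreasing in $u$. Hence $X_{\Lambda'}$ is a $1$--Lipschitz retract of $X_\Lambda$ for every full subcomplex $\Lambda'$. If $\Lambda$ is not a simplex, it has two non-adjacent vertices $a,b$. Then $X_\Lambda$ is obtained by gluing $X_{\Lambda-a}$ and $X_{\Lambda-b}$ along their common convex subset $X_{\Lambda-a-b}$. This completes the induction.

Finally, retract $X_\Lambda$ to $X_{\Lambda_0}=\{u\leqslant0\}\times_fO(\Lambda_0)$, and then project the first factor to $\Omega_\rho$. By Lemma~\ref{lem:model}(2) this is a $1$--Lipschitz retraction onto $\Omega_\rho\times_fO(\Lambda_0)$. So $\Omega_\rho\times_fT$ is locally convex.
\end{proof}

For a $\Gamma$--complex $Y$ put $C(Y)=[t_0,\infty)\times_fY$.

\begin{lemma}\label{lem:block}
Let $Y\to Y'$ be a sparse collapse of $\Gamma$--complexes. There is a proper $\cze$ space of dimension at most $\dim Y+2$, with a proper isometric $\Gamma$--action and an invariant Lipschitz map to the hyperbolic strip $B$, which contains $C(Y')$ over $s=0$ and $C(Y)$ over $s=1$ as closed, convex, invariant subsets.
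\end{lemma}

\begin{proof}
If no hyperplane is collapsed, take $B\times_fY$. Otherwise delete from $Y$ the open carriers $\hyp\times(0,1)$ of the collapsed hyperplanes. The components $E$ of the remainder are convex subcomplexes, arranged in the pattern of a tree. By sparseness, the sides of the carriers that lie in a given $E$ are pairwise disjoint convex subcomplexes. We use them to form $X(E)$.

Each collapsed hyperplane $\hyp$ gives a copy of $\Omega_\rho\times_f\hyp$ in each of the two adjacent pieces $X(E)$. Identify these two copies by the identity map. By Lemma~\ref{lem:piece} the resulting space is $\cze$. It is proper: on $\{t\leqslant t_1\}$, paths between different gluing loci have length at least $f(t_1)$, so bounded sets meet only finitely many pieces. It is a countable union of cells of dimension at most $\dim Y+2$. The group $\Gamma$ acts on it, and the action is proper because the space maps equivariantly to $Y'$.

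Near $s=0$ and near $s=1$, the space is a warped product over the hyperbolic strip with warping function $f$. Near $s=0$ we have $\rho=0$, so the two flaps belonging to $\hyp$ are identified entirely. The fibre there is $Y'$ with flaps $\hyp\times[-1,0]$ attached. Near $s=1$ we have $\rho=\frac12$, and the two unidentified halves $\hyp\times[-\frac12,0]$ form the carrier of $\hyp$. The fibre there is $Y$ with flaps $\hyp\times[-1,-\frac12]$ attached. Crushing the flaps and setting $s=0$, respectively $s=1$, is locally a $1$--Lipschitz retraction onto $C(Y')$, respectively $C(Y)$. So these subsets are convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Apply Lemma~\ref{lem:block} to each step of the $\phi$--path $Y_0,\dots,Y_m$, and glue the resulting spaces along the sets $C(Y_i)$, $0<i<m$. We obtain a proper $\cze$ space $X_0$ with a proper $\Gamma$--action, which contains $C(Y_0)$ and $C(Y_m)$ as disjoint closed convex subsets.

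Write $G=\Gamma\rtimes\langle\tau\rangle$ with $\tau^{-1}\gamma\tau=\phi(\gamma)$. In $G\times_\Gamma X_0=\coprod_{j\in\Z}\tau^jX_0$, identify $\tau^j\cdot(t,y)$ with $\tau^{j+1}\cdot(t,\Phi(y))$ for all $(t,y)\in C(Y_m)$. These identifications are $G$--equivariant, and the quotient $X$ is a $\cze$ space of dimension at most $d+2$. The function $t$ is Lipschitz on $X$. Within $\{t\leqslant t_1\}$, the lengths of paths crossing a copy of $X_0$ are bounded away from zero. So bounded sets meet only finitely many copies. Hence $X$ is proper, and so is the action of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introcounter}]
Choose distinct odd primes $p_1,\dots,p_k$, and let $\Gamma_i$ and $\phi_i$ be given by Proposition~\ref{prop:squares} for $p_i$. Put
\[\Gamma=\prod_i\Gamma_i,\qquad \phi=\prod_i\phi_i,\qquad G=\Gamma\rtimes_\phi\langle\tau\rangle,\]
where $\tau$ has infinite order. Each $\Gamma_i$ acts properly and cocompactly on a $\cze$ complex, so $G$ is finitely presented.

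Start from the product of the first terms of the $\phi_i$--paths, and run through these paths one factor at a time. A sparse collapse of one factor is a sparse collapse of the product, so this gives a $\phi$--path. At each stage all factors but one have dimension at most $2$. The path thus has dimension at most $2(k-1)+7$. By Theorem~\ref{thm:cusp}, the group $G$ acts properly on a proper $\cze$ space of dimension at most $2k+7$.

The subgroup $H=\langle\tau^{p_1\cdots p_k}\rangle$ is central in $G$, and
\[Q=G/H\cong\prod_i(\Gamma_i\rtimes C_{p_i}).\]
By the K\"unneth formula $\mc{H}_{3k}(Q)\neq0$, so $\gd{\vab{0}}{Q}\geqslant3k$.

Let $r\geqslant1$. Since $G$ embeds in $Q\times\Z$, a subgroup of $Q$ lies in $\vab{r-1}$ if and only if its preimage lies in $\vab{r}$. Therefore the $H$--fixed point set of any model for $E_{\vab{r}}G$ is a model for $E_{\vab{r-1}}Q$. A virtually $\Z^j$ group has $\R^j$ as a model for its classifying space for $\vab{0}$, so Lemma~\ref{lem:smaller} gives
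\[3k\leqslant\gd{\vab{0}}{Q}\leqslant\gd{\vab{r-1}}{Q}+r-1\leqslant\gd{\vab{r}}{G}+r-1.\qedhere\]
\end{proof}

\section{Applications}\label{sec:applications}

We first deduce Corollary~\ref{cor:introcor}.

\begin{proof}[Proof of Corollary~\ref{cor:introcor}]
By Caprace--Monod \cite[Theorem~1.1]{CM}, there is an $\mathrm{Isom}(X)$--equivariant splitting $X=M\times\R^e\times Y$, where $M$ is a symmetric space of non-compact type and all isometries of $Y$ are semi-simple. Any of the factors may be trivial. Euclidean isometries are semi-simple too, so $G$ acts on $\R^e\times Y$ by semi-simple isometries. Theorem~\ref{thm:intromain} now applies.
\end{proof}

Theorem~\ref{thm:intromain} covers the following groups, among others.
\begin{enumerate}
\item Let $G$ be a finitely generated Coxeter group or right-angled Artin group, a graph product of finite groups over a finite graph, or the fundamental group of a compact special cube complex. Then $\cd{\vab{r}}{G}\leqslant n+r$, where $n$ is the dimension of the associated $\cze$ complex. This lowers each of the bounds in \cite[Section~4]{Pr} by one. The case of right-angled Artin groups is due to \cite{Le}.

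\item Every discrete group $G$ of isometries of an $n$--dimensional symmetric space of non-compact type satisfies $\cd{\vab{r}}{G}\leqslant n+r$. This includes non-uniform lattices. For example,
\[\cd{\vab{r}}{\mathrm{SL}_m(\Z)}\leqslant\tfrac{m(m+1)}{2}-1+r.\]

\item An $S$--arithmetic subgroup $G$ of a semisimple group over a number field acts properly on the product of a symmetric space and finitely many Bruhat--Tits buildings, and its action on the buildings is semi-simple. So $\cd{\vab{r}}{G}\leqslant n+r$, where $n$ is the dimension of this product.
\end{enumerate}

By Theorem~\ref{thm:introcounter}, a bound valid for all proper actions would have to grow at least like $3n/2$ for each fixed $r\geqslant1$. We do not know whether such a bound exists.

\begin{question}
Let $G$ act properly by isometries on a complete proper $\cze$ space of dimension $n$. Is $\cd{\vab{r}}{G}$ bounded by a function of $n$ and $r$?
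\end{question}

\end{document}
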